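\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathsf T}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Fujita criteria on von Neumann algebras]{Fujita criteria on quantum Euclidean spaces and semifinite von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the semilinear heat equation for an arbitrary sub-Markov semigroup on a semifinite von Neumann algebra. We prove that all small positive data in $L^1\cap L^\infty$ give global solutions if and only if the source term, evaluated along the linear flow, is integrable in time. No heat kernel bound, symmetry or operator convexity is assumed. The main tool is a sharp space-time inequality derived from the sandwiched R\'enyi divergence. On quantum Euclidean spaces we obtain a Fujita dichotomy for every L\'evy generator, and the exact asymptotics of the logarithm of the lifespan at the critical exponent.
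\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the Cauchy problem
\begin{equation}\label{classical}
\partial_tu+\Delta u=u^p\quad\text{in }(0,\infty)\times\R^d,\qquad u(0)=u_0\ge0,
\end{equation}
where $p>1$ and $\Delta$ is the positive Laplacian. Fujita \cite{Fu} discovered that its behaviour changes at
$$p_F=1+\frac2d.$$
Below $p_F$ every nonzero solution blows up, and above $p_F$ small data give global solutions. Blow-up at $p=p_F$ was proved in \cite{Ha,KST,We}, where the lifespan of small solutions is exponentially long \cite{LN}.

The theory has been extended in many directions. Sugitani \cite{Su} treated the fractional Laplacian, and Alfaro \cite{Al} treated nonlocal operators whose symbol behaves like a power at the origin. For the fractional Laplacian, Laister and Sier\.z\k{e}ga \cite{LS} characterised the convex sources that force blow-up, under an additional scaling hypothesis near zero. For general semigroups on measure spaces there are sufficient conditions for blow-up and separate sufficient conditions for global existence \cite{LSZ,CFL,MP}. The last two papers allow time-dependent coefficients, which we do not consider. The critical case is reached in \cite{MP} under conservativity and two-sided heat kernel bounds. Closest to our work, Gu, Hao, Huang and Sun \cite{GHHS} showed that on a weighted graph a nonzero global supersolution can exist only if the heat kernel is $p$-integrable in space and time. They do not assert a converse.

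McDonald, Ruzhansky, Shaimardan and Tulenov \cite[Theorem 7.2]{MRST} proved Fujita's theorem for the Laplacian on the quantum Euclidean space $\R^d_\theta$, $d\ge2$. Their blow-up argument uses the operator convexity of $u\mapsto u^p$, and hence the fact that $p_F\le2$. They left the extension to other semifinite von Neumann algebras and semigroups for future work.

Our aim is to give this extension in the form of a necessary and sufficient condition. We study
\begin{equation}\label{eq}
\partial_tu+Lu=f(u),\qquad u(0)=u_0\ge0,
\end{equation}
where $P_t=e^{-tL}$ is any positive semigroup on a semifinite von Neumann algebra $(\M,\tau)$ that is contractive on $L^1$ and $L^\infty$. The results are stated in Section \ref{s:main} for a large class of functions $f$. For $f(u)=u^p$, $1<p<\infty$, they read as follows.
\begin{enumerate}
\item All small data in $L^1\cap L^\infty$ give global solutions if and only if
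$$\int_0^\infty\big(\|P_tx\|_p^p+\|P_tx\|_\infty^p\big)\,dt<\infty\quad\text{for all }0\le x\in L^1\cap L^\infty.$$
For data in $L^r\cap L^\infty$ with $1<r<\infty$, the exact condition is $\|P_t\|_{L^1\cap L^\infty\to L^\infty}=O(t^{-r/(p-1)})$.
\item If $L$ is the operator on $\R^d_\theta$ whose symbol is an arbitrary L\'evy exponent $\psi$, then every nonzero solution blows up if and only if
$$\int_1^\infty\Big(\int_{|\xi|\le1}e^{-t\re\psi(\xi)}\,d\xi\Big)^{p-1}dt=\infty.$$
\item For the Laplacian on $\R^d_\theta$ and $p=p_F$, the lifespan $T_\varepsilon$ of the solution with datum $\varepsilon x$ satisfies
$$\lim_{\varepsilon\to0}\varepsilon^{2/d}\log T_\varepsilon=2\pi d\,(1+2/d)^{d/2}\,\tau(x)^{-2/d}.$$
\end{enumerate}
These results contain the Fujita theorem of \cite{MRST}. To our knowledge they are new in the commutative case as well. There, \cite{LN,RT} give the order of $\log T_\varepsilon$. We also remove the scaling hypothesis of \cite{LS}. For an arbitrary semigroup we do not characterise the existence of \emph{some} nonzero global solution; see Remark \ref{limits}.

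The central estimate is
\begin{equation}\label{keyintro}
(p-1)\int_0^T\|P_tx\|_p^p\,dt\le\tau(x),\qquad 1<p<\infty,
\end{equation}
which holds whenever a supersolution $u$ with $u(0)\ge x\ge0$ exists on $[0,T)$. For point masses on graphs it was proved in \cite[Lemma 2.3]{GHHS}, with $(1-1/p)^p$ in place of the optimal constant $p-1$. That proof uses test functions in the spirit of \cite{BP}, together with a pointwise chain rule. We use instead the monotonicity in time of the sandwiched R\'enyi divergence \cite{MDSFT,WWY} of $P_tx$ with respect to $u(t)$. This requires neither a comparison principle nor operator convexity of $u^p$.

\section{Preliminaries}

\subsection{Noncommutative $L^p$-spaces and semigroups}
Let $\M$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. We write $L^r=L^r(\M,\tau)$, with norm $\|\cdot\|_r$ (see \cite{PX}), and $r'=r/(r-1)$. Put
$$X_r=L^r\cap\M,\qquad\|x\|_{X_r}=\max\{\|x\|_r,\|x\|_\infty\},\qquad X=X_1.$$
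The superscript $+$ denotes the positive cone. Integrals with values in $\M$ are weak$^*$ integrals.

\begin{definition}
A \emph{sub-Markov semigroup} is a semigroup $(P_t)_{t\ge0}$ of normal positive linear maps on $\M$ such that $P_0=\mathrm{id}$, $t\mapsto P_tx$ is weak$^*$ continuous for every $x$, $P_t1\le1$, and $\tau(P_tx)\le\tau(x)$ for $x\ge0$.
\end{definition}

Each $P_t$ is a contraction on every $L^r$ \cite[Lemma 1.1]{JX}. Since weakly continuous semigroups are strongly continuous, $(P_t)$ is strongly continuous on $L^r$ for $1<r<\infty$, and so is its preadjoint on $L^1$. We set
$$\kappa(t)=\sup\{\|P_tx\|_\infty:\ x\in X^+,\ \|x\|_X\le1\}\le1.$$

Let $F\ge0$ be convex on $[0,\infty)$ with $F(0)=0$. For $y\ge0$ and a positive functional $\omega$ of norm at most one, the scalar Jensen inequality gives
\begin{equation}\label{jensen}
F(\omega(y))\le\omega(F(y)).
\end{equation}
Moreover, $F$ is a mixture of the functions $(s-\lambda)_+$, $\lambda\ge0$, and $\tau((y-\lambda)_+)=\sup_E\tau(E(y-\lambda))$, where $E$ runs over the projections of finite trace. Hence the functionals
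\begin{equation}\label{functionals}
y\mapsto\tau(F(y)),\qquad y\mapsto\|F(y)\|_X=\max\{\tau(F(y)),F(\|y\|_\infty)\}
\end{equation}
on $\M^+$ are order preserving and weak$^*$ lower semicontinuous, and they satisfy Jensen's inequality for probability measures.

\subsection{Nonlinearities and solutions}
We use two hypotheses on $f:[0,\infty)\to[0,\infty)$.
\begin{itemize}
\item[(A)] $f$ is locally Lipschitz and nondecreasing, $f(0)=0$, $f>0$ on $(0,\infty)$, and $\int_1^\infty ds/f(s)<\infty$.
\item[(A$_q$)] $f(s)/s^q$ is nondecreasing on $(0,1]$.
\end{itemize}
Here $q\ge1$. By rescaling $u$, the interval $(0,1]$ may be replaced by any $(0,s_0]$. If the integral in (A) diverges, no solution blows up. Every convex $f$ with $f(0)=0$ satisfies (A$_1$).

Given such an $f$, let $\tilde f=f$ on $[0,1]$ and $\tilde f(s)=f(1)s^q$ for $s\ge1$. The function $F(s)=\int_0^s\tilde f(\lambda)\,d\lambda/\lambda$ is convex, and
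\begin{equation}\label{F}
\tilde f(s/e)\le F(s)\le\tilde f(s),\qquad F(\lambda s)\le\lambda^qF(s)\quad(s\ge0,\ 0\le\lambda\le1).
\end{equation}

\begin{definition}
Let $f\ge0$ be continuous. A \emph{supersolution} of \eqref{eq} on $[0,T)$ is a locally bounded, $\sigma$-strongly continuous function $u:[0,T)\to\M^+$ such that
$$u(t)\ge P_{t-t_0}u(t_0)+\int_{t_0}^tP_{t-s}f(u(s))\,ds,\qquad0\le t_0\le t<T.$$
It is a \emph{solution} if equality holds, and it is \emph{global} if $T=\infty$.
\end{definition}

After a shift in time, the distributional supersolutions of \cite{MRST} are of this kind; see the proof of Theorem 7.2 there. For a supersolution $u$ and $0<\delta\le t$, put $\phi_\delta=\delta^{-1}\int_{t-\delta}^tP_{t-s}f(u(s))\,ds\ge0$. Then
\begin{equation}\label{step}
0\le P_\delta u(t-\delta)\le u(t)-\delta\phi_\delta,\qquad\phi_\delta\to f(u(t))\quad(\delta\to0).
\end{equation}
The convergence is bounded and weak$^*$, because $f(u)$ is $\sigma$-strongly continuous and the preadjoint semigroup is strongly continuous.

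\subsection{Quantum Euclidean spaces}
We follow \cite[Section 2]{MRST}. Let $d\ge1$ and let $\theta$ be a real antisymmetric $d\times d$ matrix. The algebra $L^\infty(\R^d_\theta)$ is generated by unitaries $U(\xi)$, $\xi\in\R^d$, with $U(\xi)U(\zeta)=e^{\frac i2(\xi,\theta\zeta)}U(\xi+\zeta)$. The Schwartz space $\mathcal S(\R^d_\theta)\subset X$ consists of the operators $\int\varphi(\xi)U(\xi)\,d\xi$ with $\varphi\in\mathcal S(\R^d)$. The trace of such an operator is $(2\pi)^d\varphi(0)$. For $x,y\in X$, the function $\hat x(\xi)=\tau(xU(\xi)^*)$ is bounded and continuous, and
$$\tau(y^*x)=(2\pi)^{-d}\int\hat x\,\overline{\hat y},\qquad\|x\|_\infty\le(2\pi)^{-d}\int|\hat x|.$$
The translations $\T_\eta U(\xi)=e^{i(\eta,\xi)}U(\xi)$ are trace-preserving automorphisms.

Let $(\nu_t)$ be the laws of a L\'evy process in $\R^d$, and let $\psi$ be its exponent, so that $\int e^{i(\eta,\xi)}d\nu_t(\eta)=e^{-t\psi(\xi)}$. Then
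\begin{equation}\label{levy}
P_tx=\int\T_\eta x\,d\nu_t(\eta)
\end{equation}
is a trace-preserving sub-Markov semigroup, and $\widehat{P_tx}=e^{-t\psi}\hat x$. The exponent $|\xi|^\alpha$, $0<\alpha\le2$, gives $L=\Delta_\theta^{\alpha/2}$. In this case $\nu_t$ has a bounded density $G_t(\eta)=t^{-d/\alpha}G_1(t^{-1/\alpha}\eta)$, and $G_1$ is radial and radially nonincreasing.

\section{Heat kernels on quantum Euclidean spaces}

The large-time behaviour of \eqref{levy} is governed by the positive nonincreasing function
$$k(t)=\int_{|\xi|\le1}e^{-t\re\psi(\xi)}\,d\xi.$$

\begin{lem}\label{kernel}
Let $x\in X^+$ be nonzero, and let $t\ge0$.
\begin{enumerate}
\item[(a)] If $|\hat x(\xi)|\le A(1+|\xi|)^{-d-1}$, then $\|P_tx\|_\infty\le C_dA\,k(t)$.
\item[(b)] There is $c_x>0$, independent of $t$, such that $\|P_tx\|_2^2\ge c_x\,k(2t)$.
\end{enumerate}
\end{lem}
\begin{proof}
We use Wiener's classical argument for positive definite functions. The function $w=e^{-t\re\psi}=|e^{-t\psi/2}|^2\ge0$ is the characteristic function of a probability measure $\nu$. Let $\rho=1_{B(0,\delta/2)}*1_{B(0,\delta/2)}$. Since $\hat\rho\ge0$, for every $a\in\R^d$ we have
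$$\int\rho(\xi-a)w(\xi)\,d\xi=\int e^{i(a,\eta)}\hat\rho(\eta)\,d\nu(\eta)\le\int\hat\rho\,d\nu=\int\rho w.$$
A covering argument gives $\int_{B(a,1)}w\le C_{d,\delta}\int_{B(0,\delta)}w$, uniformly in $a$ and $t$. Taking $\delta=1$ and summing over a cover of $\R^d$ by unit balls proves (a). For (b), choose $\delta$ with $|\hat x|\ge\tau(x)/2$ on $B(0,\delta)$, and apply Plancherel's identity.
\end{proof}

Part (a) of the next lemma is Werner's form of Young's inequality \cite{Wer}. The proof uses the Berezin transform.

\begin{lem}\label{stable}
Let $\psi(\xi)=|\xi|^\alpha$ and $x\in X^+$.
\begin{enumerate}
\item[(a)] $\|P_tx\|_r\le\|G_t\|_r\,\tau(x)$ for $1\le r\le\infty$.
\item[(b)] $\|P_tx\|_r/\|G_t\|_r\to\tau(x)$ as $t\to\infty$, for $1<r<\infty$.
\item[(c)] For $y\in\M^+$, the function $t\mapsto t^{d/\alpha}P_ty$ is nondecreasing.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $\tau(x)=1$. For $y\in X^+$, put $By(\eta)=\tau(y\,\T_\eta x)\ge0$. This is the inverse Fourier transform of the continuous integrable function $\hat x\,\overline{\hat y}$. Hence $\int By=\tau(y)$. By \eqref{jensen} we have $(By)^r\le B(y^r)$ for $1\le r<\infty$, and so $\|By\|_r\le\|y\|_r$ for all $1\le r\le\infty$. Thus
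$$\tau(yP_tx)=\int G_t\,By\le\|G_t\|_r\|y\|_{r'},$$
which proves (a). Next, $\|P_tx\|_r\ge\|BP_tx\|_r=\|G_t*Bx\|_r$. After rescaling, $Bx$ becomes an approximate identity as $t\to\infty$, so $\|G_t*Bx\|_r/\|G_t\|_r\to1$. This proves (b). Finally, (c) holds because $t^{d/\alpha}G_t(\eta)$ is nondecreasing in $t$.
\end{proof}

\section{Space-time estimate}

In this section $(P_t)$ is an arbitrary sub-Markov semigroup.

\begin{thm}\label{key}
Let $q>1$, and let $f\ge0$ be continuous with $f(s)/s^q$ nondecreasing on $(0,\infty)$. Let $u$ be a supersolution on $[0,T)$, and let $x\in X^+$ satisfy $x\le u(0)$. Then
\begin{equation}\label{keyf}
(q-1)\int_0^T\tau\big(f(\tfrac12P_tx)\big)\,dt\le\tau(x).
\end{equation}
If $f(s)=s^p$ with $1<p<\infty$, then \eqref{keyintro} holds.
\end{thm}

We need two lemmas. Put $a=1/(2q')$. For $h\in X^+$ and an invertible $v\in\M^+$, define
$$Q(h,v)=\|v^{-a}hv^{-a}\|_q^q.$$
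The first lemma is the data processing inequality. Its proof is due to Beigi \cite{Be}, and M\"uller-Hermes and Reeb \cite{MR} observed that positivity suffices. We repeat it because our $v$ need not be integrable.

\begin{lem}\label{dpi}
Let $v,w\in\M^+$ be invertible, and suppose that $P_tv\le w$ for some $t\ge0$. Then $Q(P_th,w)\le Q(h,v)$.
\end{lem}
\begin{proof}
For $0\le\re z\le1$, consider the bounded analytic family
$$\Phi_z(y)=w^{-z/2}P_t(v^{z/2}yv^{z/2})w^{-z/2}.$$
For $\re z=0$ the powers are unitary, so $\Phi_z$ is a contraction on $L^1$. The map $\Phi_1$ is positive and $\Phi_1(1)\le1$, so it is a contraction on $\M$. The same then holds for $\Phi_z$ whenever $\re z=1$. By Stein's interpolation theorem, $\Phi_{1/q'}$ is a contraction on $L^q$. Apply it to $v^{-a}hv^{-a}$.
\end{proof}

The second lemma compensates for the failure of operator monotonicity.

\begin{lem}\label{proj}
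Let $0\le h\le u$ in $\M$, and let $z\in X^+$ commute with $h$. If $\Gamma$ is nondecreasing and left continuous on $[0,\infty)$ with $\Gamma(0)=0$, then
$$\tau(z\Gamma(u))\ge\tfrac12\tau(z\Gamma(h/2)).$$
\end{lem}
\begin{proof}
Since $\Gamma$ is a mixture of the functions $1_{(\lambda,\infty)}$, $\lambda\ge0$, it suffices to treat these. Put $R=1_{[0,\lambda]}(u)$ and $E=1_{(2\lambda,\infty)}(h)$. Then $2\lambda RER\le RhR\le RuR\le\lambda$. If $\lambda>0$, this gives $\|ERE\|_\infty=\|RER\|_\infty\le\frac12$. If $\lambda=0$, then $RhR=0$ and so $ER=0$. In both cases $E(1-R)E\ge\frac12E$. Since $z\ge EzE$, we obtain
$$\tau(z(1-R))\ge\tau(zE(1-R)E)\ge\tfrac12\tau(zE).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Fix $\mu>0$, and put
$$h(t)=P_tx,\qquad v(t)=u(t)+\mu,\qquad N(t)=Q(h(t),v(t)).$$
By \eqref{step}, we have $v(t)-\delta\phi_\delta\ge\mu$ and $P_\delta v(t-\delta)\le v(t)-\delta\phi_\delta$. Lemma \ref{dpi}, applied to $P_\delta$ and then to $P_0$, gives
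\begin{equation}\label{mono}
N(t-\delta)\ge Q(h(t),v(t)-\delta\phi_\delta)\ge N(t).
\end{equation}
Thus $N$ is nonincreasing. By the same lemma,
$$N(0)\le Q(x,x+\mu)=\tau(x^q(x+\mu)^{1-q})\le\tau(x).$$
Consequently $\int_0^T(-N')\,dt\le\tau(x)$.

Fix a point $t$ at which $N$ is differentiable, and omit it from the notation. The formula $v^{-a}=\frac{\sin\pi a}\pi\int_0^\infty\lambda^{-a}(\lambda+v)^{-1}d\lambda$ and the resolvent identity give
$$(v-\delta\phi_\delta)^{-a}=v^{-a}+\delta D(\phi_\delta)+O(\delta^2)$$
in operator norm, where
$$D(\phi)=\frac{\sin\pi a}\pi\int_0^\infty\lambda^{-a}(\lambda+v)^{-1}\phi\,(\lambda+v)^{-1}d\lambda.$$
The map $D$ is normal, and $f(u)$ commutes with $v$. Hence $D(\phi_\delta)\to av^{-a-1}f(u)$ in the weak$^*$ topology.

Let $Y=v^{-a}hv^{-a}$, and define $Y_\delta$ in the same way from $v-\delta\phi_\delta$. In $L^q$ we have
$$Y_\delta-Y=\delta\big(D(\phi_\delta)hv^{-a}+v^{-a}hD(\phi_\delta)\big)+O(\delta^2).$$
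The inequalities of H\"older and Young give $\tau(Y_\delta^q)-\tau(Y^q)\ge q\,\tau(Y^{q-1}(Y_\delta-Y))$. Divide by $\delta$ and let $\delta\to0$. By \eqref{mono} and the identity $2qa=q-1$,
$$-N'\ge(q-1)\,\tau\big(v^{-1}f(u)Y^q\big).$$

The Araki--Lieb--Thirring inequality \cite{Ko} states that $\tau((AYA)^q)\le\tau(A^qY^qA^q)$ for $A,Y\ge0$ and $q\ge1$. Take $A=(v^{-1}f(u))^{1/(2q)}$. Then $AYA=BhB$ with $B=f(u)^{1/(2q)}v^{-1/2}$, and therefore
$$-N'\ge(q-1)\|BhB\|_q^q=(q-1)\big\|h^{1/2}f(u)^{1/q}(u+\mu)^{-1}h^{1/2}\big\|_q^q.$$
The right-hand side is continuous in $t$, and it increases as $\mu\downarrow0$. Put $\Gamma(s)=f(s)^{1/q}/s$ for $s>0$, and $\Gamma(0)=0$. Monotone convergence gives
\begin{equation}\label{pre}
(q-1)\int_0^T\|h^{1/2}\Gamma(u)h^{1/2}\|_q^q\,dt\le\tau(x).
\end{equation}

Note that $h(t)\le u(t)$. If $f(s)=s^p$ and $q=p$, then $\Gamma(u)$ is the support projection of $u$. Hence $h^{1/2}\Gamma(u)h^{1/2}=h$, and \eqref{keyintro} follows.

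In general, let $b=h\Gamma(h/2)=2f(h/2)^{1/q}$. H\"older's inequality and Lemma \ref{proj}, with $z=b^{q-1}h$, give
$$\|b\|_q^{q-1}\|h^{1/2}\Gamma(u)h^{1/2}\|_q\ge\tau(b^{q-1}h\Gamma(u))\ge\tfrac12\|b\|_q^q.$$
So the integrand in \eqref{pre} is at least $2^{-q}\|b\|_q^q=\tau(f(h/2))$. This proves \eqref{keyf}.
\end{proof}

\begin{rem}
The constant in \eqref{keyintro} is optimal. Equality holds for the scalar equation $u'=u^p$, $u(0)=x>0$, when $T$ is the blow-up time.
\end{rem}

\section{Local existence of solutions}

Put $g(s)=\sup_{0<\lambda\le s}f(\lambda)/\lambda$ for $s>0$, and $g(0)=0$.

\begin{thm}\label{local}
Let $f$ satisfy {\rm(A)}, let $1\le r<\infty$, and let $u_0\in X_r^+$. Then \eqref{eq} has a unique maximal solution $u$, defined on an interval $[0,T_{\max})$. If $T_{\max}<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\uparrow T_{\max}$. Moreover,
\begin{equation}\label{gronwall}
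u(t)\le\exp\Big(\int_{t_0}^tg(\|u(s)\|_\infty)\,ds\Big)P_{t-t_0}u(t_0),\qquad0\le t_0\le t<T_{\max}.
\end{equation}
In particular, $u$ is locally bounded in $X_r$.
\end{thm}
\begin{proof}
Let $u$ be any solution and $\omega$ a normal state. Since $f(u)\le g(\|u\|_\infty)u$, the function $y(s)=\omega(P_{t-s}u(s))$ satisfies $y(s)\le y(t_0)+\int_{t_0}^sg(\|u\|_\infty)y$. Gronwall's lemma gives \eqref{gronwall}.

Let $\sigma=\max\{r,2\}$ and $R=\|u_0\|_\infty+1$. By the theorem of Potapov and Sukochev \cite{PS}, Lipschitz functions are operator Lipschitz in $L^\sigma$. Thus
$$\|f(y)-f(z)\|_\sigma\le C_{\sigma,R}\|y-z\|_\sigma,\qquad0\le y,z\le R.$$
Choose $\delta>0$ with $\delta f(R)\le1$ and $\delta C_{\sigma,R}\le\frac12$. Then the map $u\mapsto P_tu_0+\int_0^tP_{t-s}f(u(s))\,ds$ is a contraction of the complete metric space $\{u\in C([0,\delta];L^\sigma):0\le u\le R\}$. Its fixed point is bounded and $L^\sigma$-continuous, hence $\sigma$-strongly continuous, so it is a solution.

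Uniqueness follows from \eqref{gronwall} and Gronwall's lemma in $L^\sigma$. The blow-up alternative holds because $\delta$ depends on the datum only through $R$.
\end{proof}

\section{Auxiliary results}

The first lemma is the classical Jensen argument \cite{We,LSZ}; compare \cite[Lemma 6.1]{MRST}. Applying it to states removes the need for operator convexity.

\begin{lem}\label{kaplan}
Let $q>1$. Let $F$ be convex, with $F(0)=0$ and with $F(s)/s^q$ positive and nondecreasing on $(0,\infty)$. Suppose that $u$ is a global supersolution for some $f\ge F$, and that $0\le x\le u(0)$. Then
$$\int_0^\infty F(\|P_tx\|_\infty)\,dt\le q'\|x\|_\infty.$$
If $F(s)=s^p$, then also $\|P_tx\|_\infty\le((p-1)t)^{-1/(p-1)}$.
\end{lem}
\begin{proof}
The function $\Psi(b)=\int_b^\infty ds/F(s)$ is a decreasing bijection of $(0,\infty)$, and $F(b)\Psi(b)\le b/(q-1)$. For a normal state $\omega$, put $y(s)=\omega(P_{t-s}u(s))$. By \eqref{jensen}, we have $y(s)\ge y(0)+\int_0^sF(y)$ on $[0,t]$. Hence $y(0)\le\Psi^{-1}(t)$, and so $\|P_tx\|_\infty\le\Psi^{-1}(t)$. This gives the last assertion. With $b=\|x\|_\infty>0$, we also have
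$$\int_0^\infty F(\min\{b,\Psi^{-1}(t)\})\,dt=F(b)\Psi(b)+b\le q'b.\qedhere$$
\end{proof}

The next lemma shows that only the values of $f$ on $[0,1]$ matter.

\begin{lem}\label{trunc}
Let $f$ satisfy {\rm(A)}. There are $c_0,c_1>0$ with the following property. For every global supersolution $u$ there is a global supersolution $w$ for the nonlinearity $c_0f$ such that $0\le w\le1$, and such that $w(0)\ge c_1x$ whenever $0\le x\le u(0)$ and $x\le1$.
\end{lem}
\begin{proof}
Choose $c$ so that $d\pi=c\,d\mu/f(\mu)$ is a probability measure on $[1,\infty)$, and put
$$\chi(s)=\int_1^\infty\frac s{s+\mu}\,d\pi(\mu)\le\min\{s,1\},\qquad w=\chi(u).$$
The function $\chi$ is operator monotone and operator concave, and $\chi(0)=0$. Hence $w(0)\ge\chi(x)\ge\chi(1)x$, and we take $c_1=\chi(1)$. By Choi's inequality \cite{Ch}, $\Phi(\chi(y))\le\chi(\Phi(y))$ for every unital positive map $\Phi$ and every $y\ge0$. Applying this to $\Phi(y,\lambda)=P_\delta y+\lambda(1-P_\delta1)$ on $\M\oplus\mathbb C$ gives $P_\delta\chi(y)\le\chi(P_\delta y)$. By \eqref{step} and the resolvent identity, at any time $s>0$ we therefore have
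\begin{align*}
w(s)-P_\delta w(s-\delta)&\ge\chi(u)-\chi(u-\delta\phi_\delta)\\
&=\delta\int_1^\infty\mu(u+\mu)^{-1}\phi_\delta(u+\mu)^{-1}d\pi(\mu)+O(\delta^2).
\end{align*}
The middle expression is positive, and the integral converges weak$^*$ to $\chi'(u)f(u)$. Thus, for every normal state $\omega$, the function $s\mapsto\omega(P_{t-s}w(s))$ is nondecreasing on $[0,t]$. Almost everywhere, its derivative is at least $\omega(P_{t-s}(\chi'f)(u(s)))$.

It remains to show that $\chi'f\ge c_0f\circ\chi$. For $s\le2$ we have $\chi'(s)f(s)\ge\chi'(2)f(\chi(s))$. For $s\ge2$,
$$\chi'(s)f(s)\ge c\int_{s/2}^s\frac{\mu\,d\mu}{(s+\mu)^2}\ge\frac c{16}\ge\frac{c}{16f(1)}f(\chi(s)).\qedhere$$
\end{proof}

\begin{cor}\label{apriori}
Let $f$ satisfy {\rm(A)} and {\rm(A$_q$)} with $q>1$, and let $F$ be as in \eqref{F}. There are $c,C>0$, depending only on $f$ and $q$, such that
$$\int_0^\infty\|F(cP_tx)\|_X\,dt\le C\|x\|_X$$
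whenever $u$ is a global supersolution, $x\in X^+$, $x\le u(0)$ and $x\le1$.
\end{cor}
\begin{proof}
The function $w$ of Lemma \ref{trunc} is a supersolution for $c_0\tilde f\ge c_0F$. Apply Theorem \ref{key} and Lemma \ref{kaplan} to $w$ and $c_1x$, and take $c=c_1/2$.
\end{proof}

\section{Fujita-type results}\label{s:main}

We say that \emph{small data in $X_r$ are global} if there is $\varepsilon>0$ such that $T_{\max}=\infty$ for every $u_0\in X_r^+$ with $\|u_0\|_{X_r}\le\varepsilon$.

\begin{thm}\label{main}
Let $(P_t)$ be any sub-Markov semigroup on a semifinite von Neumann algebra.
\begin{enumerate}
\item[(i)] If $f$ satisfies {\rm(A)} and {\rm(A$_q$)} for some $q>1$, then the following are equivalent.
\begin{enumerate}
\item[(a)] Small data in $X$ are global.
\item[(b)] For every $x\in X^+$ there are $c>0$ and a global supersolution $u$ with $u(0)\ge cx$.
\item[(c)] For every $x\in X^+$ there is $c>0$ with $\int_0^\infty\|f(cP_tx)\|_X\,dt<\infty$.
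\end{enumerate}
\item[(ii)] If $f(s)=s^p$ and $1<p,r<\infty$, then small data in $X_r$ are global if and only if $\kappa(t)=O(t^{-r/(p-1)})$.
\end{enumerate}
\end{thm}

\begin{cor}\label{dim}
Let $f(s)=s^p$ and $D>0$.
\begin{enumerate}
\item[(i)] Suppose that $\liminf_{t\to\infty}t^{D/2}\|P_tx\|_2^2>0$ for every nonzero $x\in X^+$. If $1<p\le1+2/D$, then zero is the only global supersolution.
\item[(ii)] Suppose that $\kappa(t)=O(t^{-D/2})$. If $p>1+2/D$, then small data in $X_{D(p-1)/2}$ are global.
\end{enumerate}
\end{cor}

By Lemmas \ref{kernel} and \ref{stable}, the Laplacian on $\R^d_\theta$ satisfies both hypotheses with $D=d$. This case is \cite[Theorem 7.2]{MRST}. On $\R^d_\theta$ the full dichotomy holds for every L\'evy exponent.

\begin{thm}\label{qes}
Let $P_t$ be given by \eqref{levy}, with $d\ge1$, $\theta$ and $\psi$ arbitrary. Let $f$ satisfy {\rm(A)} and {\rm(A$_q$)} for some $q>1$.
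\begin{enumerate}
\item[(i)] If
\begin{equation}\label{crit}
\int_0^\infty\frac{f(ck(t))}{k(t)}\,dt=\infty\quad\text{for every }c>0,
\end{equation}
then zero is the only global supersolution.
\item[(ii)] If \eqref{crit} fails and $0\le x\in\mathcal S(\R^d_\theta)$, then the solution with datum $\varepsilon x$ is global for all small $\varepsilon>0$.
\item[(iii)] If $\psi(\xi)=|\xi|^\alpha$, then {\rm(i)} and {\rm(ii)} also hold for $q=1$. Condition \eqref{crit} is then equivalent to $\int_0^1f(s)s^{-2-\alpha/d}ds=\infty$, and when it fails, small data in $X$ are global.
\end{enumerate}
\end{thm}

\begin{thm}\label{life}
Let $L=\Delta_\theta^{\alpha/2}$ with $0<\alpha\le2$, and let $f(s)=s^p$ with $p=1+\alpha/d$. For a nonzero $x\in X^+$, the lifespan $T_\varepsilon$ of the solution with datum $\varepsilon x$ satisfies
$$\lim_{\varepsilon\to0}\varepsilon^{p-1}\log T_\varepsilon=\frac1{(p-1)\|G_1\|_p^p\,\tau(x)^{p-1}}.$$
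\end{thm}

For $\alpha=2$ we have $\|G_1\|_p^p=(4\pi)^{-1}p^{-d/2}$, which gives the value stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)}]
Clearly (a) implies (b). By Corollary \ref{apriori} and \eqref{F}, (b) implies (c). Assume (c), and put
$$J(x)=\int_0^\infty\|F(P_tx)\|_X\,dt.$$
Then $J$ is order preserving, and for each $x\in X^+$ we have $J(cx)<\infty$ for small $c$.

We claim that there are $\varrho\in(0,1]$ and $K<\infty$ such that $J(x)\le K$ whenever $x\in X^+$ and $\|x\|_X\le\varrho$. Otherwise, choose $x_n\in X^+$ with $\|x_n\|_X\le4^{-n}$ and $J(x_n)\ge n$, and put $x=\sum2^nx_n\in X^+$. For every $c>0$ we have $cx\ge x_n$ for all large $n$. Hence $J(cx)=\infty$, a contradiction.

Let $u$ be the maximal solution with datum $u_0\in X^+\setminus\{0\}$. For $T<T_{\max}$, put
$$N=N(T)=\|u_0\|_X+\int_0^T\|f(u(s))\|_X\,ds.$$
By Theorem \ref{local}, $N$ is finite and continuous in $T$. Also $\|u(t)\|_X\le N$ for $t\le T$. Consider the probability measure $\pi=N^{-1}(\|u_0\|_X\delta_0+\|f(u(s))\|_X\,ds)$ on $[0,T]$. Let $z_0$ and $z_s$, $s>0$, be the positive multiples of $u_0$ and $f(u(s))$ that have $X$-norm $\varrho$, with $z_s=0$ if $f(u(s))=0$. The integral equation becomes
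$$\frac\varrho N\,u(t)=\int_{[0,T]}1_{\{s\le t\}}P_{t-s}z_s\,d\pi(s),\qquad t\le T.$$
Jensen's inequality for \eqref{functionals} and Tonelli's theorem give
$$\int_0^T\|F(\varrho u(t)/N)\|_X\,dt\le\int J(z_s)\,d\pi(s)\le K.$$
If $N\le\varrho/e$, then \eqref{F} gives $f(u)\le F(eu)\le(eN/\varrho)^qF(\varrho u/N)$. Therefore
$$N(T)\le\|u_0\|_X+K(e/\varrho)^qN(T)^q\quad\text{as long as }N(T)\le\varrho/e.$$
Since $q>1$, continuity shows that $N(T)\le2\|u_0\|_X$ for all $T<T_{\max}$, provided that $\|u_0\|_X$ is below a fixed constant. So $u$ is bounded and $T_{\max}=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(ii)}]
Put $\rho=r/(p-1)$. For necessity we use an extrapolation argument of Coulhon's type \cite{Co}. If small data in $X_r$ are global, then Lemma \ref{kaplan} gives $\|P_ty\|_\infty\le Ct^{-1/(p-1)}\|y\|_{X_r}$ for $y\ge0$. If $x\ge0$ and $\|x\|_X\le1$, then $\|P_tx\|_{X_r}\le\kappa(t)^{1/r'}$. Hence $\kappa(2t)\le Ct^{-1/(p-1)}\kappa(t)^{1/r'}$, that is,
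$$(2t)^\rho\kappa(2t)\le2^\rho C\,(t^\rho\kappa(t))^{1/r'}.$$
It follows that $\sup_{t\le T}t^\rho\kappa(t)\le(2^\rho C)^r$ for every $T$.

For sufficiency we adapt Weissler's argument \cite{We}, which is also the one used in \cite{MRST}. Suppose that $\kappa\le\bar\kappa:=\min\{1,Ct^{-\rho}\}$. Let $1\le\ell\le\sigma<\infty$, and let $x\ge0$ with $\|x\|_{X_\ell}\le1$. With $\lambda=\bar\kappa(t)^{1/\ell}$, we have $x\le\lambda+x1_{(\lambda,\infty)}(x)$, and the last term has $X$-norm at most $\lambda^{1-\ell}$. So $\|P_tx\|_\infty\le2\lambda$. By H\"older's inequality and homogeneity,
\begin{equation}\label{decay}
\|P_tx\|_{X_\sigma}\le C(1+t)^{-\rho(1/\ell-1/\sigma)}\|x\|_{X_\ell},\qquad x\in X_\ell^+.
\end{equation}
Choose $\sigma$ with $\max\{p,r\}<\sigma<pr$, and put $\beta=\rho(1/r-1/\sigma)$. Then $r/\sigma<1$, $p\beta<1$ and $1-r/\sigma-p\beta=-\beta$. Applying \eqref{decay} with $\ell=r$ and $\ell=\sigma/p$ gives
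$$\|u(t)\|_{X_\sigma}\le\Phi(t):=\frac{C\|u_0\|_{X_r}}{(1+t)^{\beta}}+C\int_0^t\frac{\|u(s)\|_{X_\sigma}^p}{(1+t-s)^{r/\sigma}}\,ds.$$
The continuous function $M(T)=\sup_{t\le T}(1+t)^\beta\Phi(t)$ therefore satisfies $M(0)=C\|u_0\|_{X_r}$ and $M\le M(0)+C'M^p$. For small data $M$ stays bounded, and so does $\|u\|_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dim}]
Part (ii) follows from Theorem \ref{main}(ii). For (i), let $u$ be a nonzero global supersolution. After a shift in time, $u(0)\ne0$. By semifiniteness, $u(0)$ dominates a nonzero $x\in X^+$. Put $h=P_tx$. If $p\ge2$, then H\"older's inequality gives $\|h\|_p^p\ge\tau(x)^{2-p}\|h\|_2^{2(p-1)}$. If $p<2$, then Lemma \ref{kaplan} gives
$$\|h\|_p^p\ge\|h\|_\infty^{p-2}\|h\|_2^2\ge c\,t^{(2-p)/(p-1)}\|h\|_2^2.$$
In both cases $\|h\|_p^p\ge c/t$ for large $t$. This contradicts \eqref{keyintro}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{qes}]
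Put $H(s)=F(s)/s$, which is positive and nondecreasing on $(0,\infty)$.

(i) Suppose that a nonzero global supersolution exists. Shifting time and using Corollary \ref{apriori}, we find a nonzero $x\in X^+$ with $\int_0^\infty\tau(F(P_tx))\,dt<\infty$. Replace $x$ by its average $\int\gamma(\eta)\T_\eta x\,d\eta$ against a Gaussian probability density $\gamma$. By Jensen's inequality the integral remains finite, and now $\hat x$ decays rapidly. By Lemma \ref{kernel}, $h=P_tx$ satisfies
\begin{equation}\label{three}
\tau(h)\le m,\qquad\|h\|_\infty\le Ck(t),\qquad\tau(h^2)\ge2mc\,k(2t)
\end{equation}
with positive constants $m,C,c$. For $\lambda=ck(2t)$ we have
$$2m\lambda\le\tau(h^2)\le m\lambda+Ck(t)\,\tau(h1_{(\lambda,\infty)}(h)).$$
Consequently,
$$\tau(F(h))\ge H(\lambda)\,\tau(h1_{(\lambda,\infty)}(h))\ge\frac{mc}C\,\frac{k(2t)}{k(t)}\,H(ck(2t)).$$
If $k(2t)\ge4^{-1/(q-1)}k(t)$, this gives $H(ck(2t))\le C'\tau(F(h))$. Otherwise \eqref{F} gives $H(ck(2t))\le\frac14H(ck(t))$. Integrating over $[0,T]$, we obtain
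$$\frac12\int_0^{2T}H(ck)\,dt\le\frac14\int_0^TH(ck)\,dt+C'\int_0^\infty\tau(F(P_tx))\,dt.$$
Hence $\int_0^\infty H(ck)\,dt<\infty$. By \eqref{F}, this contradicts \eqref{crit}.

(ii) This part uses only (A) and (A$_1$). If \eqref{crit} fails, then $\int_0^\infty g(ck)\,dt<\infty$ for small $c$. In particular $g(0+)=0$. By dominated convergence, $\int_0^\infty g(e\delta k)\,dt\le\frac12$ for some $\delta>0$. Suppose that $\|P_tu_0\|_\infty\le\delta k(t)$ for all $t$. By Lemma \ref{kernel}(a), this holds for $u_0=\varepsilon x$ with $\varepsilon$ small. As long as $I(t)=\int_0^tg(\|u\|_\infty)\,ds\le1$, inequality \eqref{gronwall} gives $\|u\|_\infty\le e\delta k$ on $[0,t]$, and so $I(t)\le\frac12$. By continuity this persists up to $T_{\max}$. Hence $u$ is bounded and global.

(iii) Put $\beta=d/\alpha$. Since $k(t)\asymp(1+t)^{-\beta}$, a change of variable gives the stated form of \eqref{crit}. By Lemma \ref{stable}(a), we have $\|P_tu_0\|_\infty\le C\|u_0\|_Xk(t)$. So the proof of (ii) applies to all small data in $X$.

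It remains to prove (i) for $q=1$. We start from Sugitani's comparison of kernels \cite{Su}. Let $u$ be a global supersolution with $u(0)\ne0$, and let $w$ be given by Lemma \ref{trunc}. Choose a normal state $\omega$ with $\omega(P_1w(0))>0$, and put $\zeta(t)=\omega(P_tw(t))\le1$. Lemma \ref{stable}(c) gives $P_{2t-s}y\ge(s/2t)^\beta P_sy$ for $y\ge0$ and $0<s\le t$. Together with \eqref{jensen}, this shows that for $t\ge1$,
$$t^\beta\zeta(t)\ge Y(t):=2^{-\beta}\Big(\omega(P_1w(0))+c_0\int_1^ts^\beta F(\zeta(s))\,ds\Big).$$
Put $z=t^{-\beta}Y\le1$ and $c=2^{-\beta}c_0$. Then
\begin{equation}\label{ode}
Y'/Y\ge cH(z),\qquad z'/z\ge cH(z)-\beta/t.
\end{equation}
If $cH(z(t_0))>\beta/t_0$ for some $t_0$, then $z$ grows at least exponentially after $t_0$, which is impossible. So $cH(z(t))\le\beta/t$ for all $t\ge1$, and $z(t)\to0$.

The first inequality in \eqref{ode} gives $-\beta(Y^{-1/\beta})'\ge cH(z)z^{-1/\beta}/t$, and the second gives $-z'/z\le\beta/t$. Hence
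\begin{align*}
\int_0^{z(1)}H(s)s^{-1-1/\beta}\,ds&=\lim_{T\to\infty}\int_1^TH(z)z^{-1/\beta}\Big(-\frac{z'}z\Big)dt\\
&\le\beta\int_1^\infty H(z)z^{-1/\beta}\,\frac{dt}t\le\frac{\beta^2}cY(1)^{-1/\beta}.
\end{align*}
By \eqref{F}, it follows that $\int_0^1f(s)s^{-2-\alpha/d}ds<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{life}]
We may assume $\tau(x)=1$. Put $c_*=\|G_1\|_p^p$, so that $\|G_t\|_p^p=c_*/t$. Comparison of $\|u\|_\infty$ with the equation $y'=y^p$ shows that $T_\varepsilon\to\infty$, and that $\|u\|_\infty=O(\varepsilon)$ on $[0,1]$. By \eqref{keyintro},
$$(p-1)\,\varepsilon^{p-1}\int_0^{T_\varepsilon}\|P_tx\|_p^p\,dt\le1.$$
By Lemma \ref{stable}(b), $t\|P_tx\|_p^p\to c_*$. Hence $T_\varepsilon<\infty$ and $\limsup\varepsilon^{p-1}\log T_\varepsilon\le1/((p-1)c_*)$.

For the lower bound, put $m(t)=\tau(u(t))=\varepsilon+\int_0^t\|u\|_p^p\,ds$. Then $m(1)=\varepsilon(1+o(1))$. Fix $K>1$ and $0<\delta<1$, and let $T_*$ be the supremum of those $t<T_\varepsilon$ with $m(t)\le K\varepsilon$. Put $I(t)=\int_{t/2}^t\|u\|_\infty^{p-1}ds$. For $0<t<T_*$, inequality \eqref{gronwall} and Lemma \ref{stable}(a) give
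$$\|u(t)\|_\infty^{p-1}\le\big(e^{I(t)}\|G_{t/2}\|_\infty K\varepsilon\big)^{p-1}=Ce^{(p-1)I(t)}(K\varepsilon)^{p-1}/t.$$
For small $\varepsilon$, the bound $I\le1$ on $[0,t]$ therefore implies $I(t)\le\frac12$. Since $I$ is continuous and $I(0)=0$, we conclude that
$$\|u(t)\|_\infty^{p-1}\le C_K\varepsilon^{p-1}/t,\qquad0<t<T_*.$$
In particular $T_*<T_\varepsilon$ and $m(T_*)=K\varepsilon$. Now apply \eqref{gronwall} with $t_0=\delta t$, followed by Lemma \ref{stable}(a). For almost every $t<T_*$ we obtain
$$m'(t)=\|u(t)\|_p^p\le\delta^{-pC_K\varepsilon^{p-1}}\frac{c_*}{(1-\delta)t}\,m(t)^p.$$
Integration over $[1,T_*]$ gives
$$m(1)^{1-p}-(K\varepsilon)^{1-p}\le(1+o(1))\frac{(p-1)c_*}{1-\delta}\log T_\varepsilon.$$
Multiply by $\varepsilon^{p-1}$ and let $\varepsilon\to0$. Then let $K\to\infty$ and $\delta\to0$.
\end{proof}

\begin{rem}
For $f(s)=s^p$, condition \eqref{crit} reads $\int^\infty k^{p-1}dt=\infty$. When $p=2$, this is the Chung--Fuchs condition $\int_{|\xi|\le1}d\xi/\re\psi=\infty$ for recurrence of the symmetrised process.

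The critical exponent can lie on either side of the dichotomy. For $b>0$, the L\'evy measure $|\eta|^{-d-2}(\log|\eta|)^{b-1}1_{\{|\eta|>2\}}d\eta$ gives $\psi(\xi)\asymp|\xi|^2\log^b(1/|\xi|)$ near zero. Then $k(t)\asymp(t\log^bt)^{-d/2}$ for large $t$. The critical exponent is $1+2/d$ for every $b$, and at this exponent all nonzero solutions blow up exactly when $b\le1$.
\end{rem}

\begin{rem}\label{limits}
We note two limits of Theorem \ref{main}(i).

First, the theorem is false for $q=1$. Take $P_tx(\xi)=e^{-t}x(e^{-t}\xi)$ on $L^\infty(\R)$, with $f(s)=s/\log(e/s)$ on $(0,1]$ and $f(s)=s^2$ for $s\ge1$. Small data are global, because $\|P_t\|_{\infty\to\infty}=e^{-t}$ and $f(s)\le s/2$ near zero. However, for $x=1_{[0,1]}$ and $c\le1$, the function $\tau(f(cP_tx))=c/(1+t-\log c)$ is not integrable.

Second, convergence of the integral in (c) for a single $x\ne0$ does not imply that a nonzero global solution exists. For the Dirichlet Laplacian on a half-line and $f(s)=s^2$, the integral converges for compactly supported $x$, since $\|P_tx\|_2^2=O(t^{-3/2})$ and $\|P_tx\|_\infty=O(t^{-1})$. Yet all positive solutions blow up; see \cite{AK}. Theorem \ref{qes} decides when a nonzero global solution exists on $\R^d_\theta$. We leave this question open for a general noncommutative semigroup.
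\end{rem}

\end{document}
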